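\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Dom}{\mathcal D}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\lkap}{\lambda_0^\kappa}
\newcommand{\dif}{\mathrm d}

\title{A short proof of the perturbation bound for killed Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudolf and Wang proved that the lowest eigenfunction of a self-adjoint generator with spectral gap $\nu$ is stable under a self-adjoint perturbation $H$ with $\|H\|<\nu/2$. We derive their estimate from the formula for a difference of two squares, without comparing the eigenvalues of the two operators. The proof includes existence and uniqueness of the perturbed eigenfunction, and it improves their denominator $\nu-2\|H\|$ to $\nu-\|H\|$, which is optimal. We then give a short proof of their estimate for a truncated killing rate, again with a smaller constant.
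\end{abstract}

\section{Introduction}

A quasi-stationary distribution describes the equilibrium of a killed Markov process conditioned on survival. For a reversible diffusion it is typically given by the lowest eigenfunction of a self-adjoint operator. Quasi-stationary Monte Carlo methods \cite{Pollock2020,Wang2019} sample from such distributions, so one would like to know how far this eigenfunction moves when the operator is changed.

Rudolf and Wang \cite{RW} answered this question. Let $L$ have a simple lowest eigenvalue $\lambda_0$, with unit eigenfunction $\varphi$ and spectral gap $\nu$, and let $H$ be self-adjoint with $\|H\|<\nu/2$. Their main estimate \cite[Section~2.2]{RW} says that the lowest unit eigenfunction $\widehat\varphi$ of $L+H$, with the appropriate sign, satisfies
\begin{equation}\label{eq:RW}
  \|\varphi-\widehat\varphi\|\le\frac{\|H\varphi\|}{\nu-2\|H\|}.
\end{equation}
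By a separate argument they obtain the bound $2\sqrt2\,\|H\varphi\|/\nu$, which is better when $\|H\|$ is close to $\nu/2$.

In this note we replace both arguments by a single short one, which gives the bound $\|H\varphi\|/(\nu-\|H\|)$, see Theorem~\ref{thm:bdd}. Put $T:=L+H-\lambda_0$, and scale the perturbed eigenfunction so that it reads $\varphi+w$ with $w\perp\varphi$. The idea is to factor $\|Tw\|^2-\|T\varphi\|^2$ as a difference of squares. The unknown shift of the eigenvalue then enters only through its square, and it can be discarded instead of estimated.

We also treat the second perturbation considered in \cite{RW}, the truncation of a divergent killing rate. There the estimate comes down to Pythagoras' theorem, see Theorem~\ref{thm:trunc}.

\subsection{Related results and earlier proofs}

The proof of \eqref{eq:RW} in \cite{RW} has three stages. Weyl's inequalities for the two lowest spectral values are derived from the min--max principle. They are used to show that the bottom of the perturbed spectrum is a simple eigenvalue. Finally the eigenvalue equation is projected, bounded with Weyl's inequality, and solved for $\langle\varphi,\widehat\varphi\rangle$.

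The other standard route keeps the first two stages and then applies a theorem of Davis and Kahan \cite{DK} to the angle $\theta$ between the eigenfunctions. Their $\tan\theta$ theorem recovers \eqref{eq:RW}. Their $\sin\theta$ theorem gives $\sin\theta\le\|H\varphi\|/(\nu-\|H\|)$, but the sine is smaller than the distance we want, and the usual conversion costs a factor $\sqrt2$, as in \cite{RW,YWS}. Our proof uses neither the min--max principle, nor Weyl's inequalities, nor a theorem on angles. It shows directly that the same right-hand side bounds $\|w\|=\tan\theta$, and hence the distance. We have not found this inequality in the literature, although the subject is old and it may have been noticed before.

The ingredients are classical. Detecting spectrum by a small residual is the Krylov--Weinstein argument, recalled in \cite[Section~2]{ZAK}. Showing by a norm comparison that a spectral subspace meets a given subspace trivially is also standard, see for instance \cite[Lemma~3]{Mot}. Squaring a shifted operator is the device behind the folded spectrum method \cite{WZ}. The closest relatives of our identity \eqref{eq:squares} are the two-dimensional Rayleigh quotient identities in Zhu, Argentati and Knyazev \cite[Section~3]{ZAK}, from which it can be recovered by working with $T^2$.

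Explicit bounds in other settings have been obtained from the Feshbach--Schur map and a fixed point argument \cite{DSS}, and from the implicit function theorem and differential inequalities \cite{Klo}. For off-diagonal perturbations there is the a priori $\tan\theta$ theorem \cite{AMS}. In the truncation problem we use Eckart's inequality \cite{Eck}, which was recently applied to ordered Schr\"odinger operators in \cite{WJWC}.

\subsection{Background on spectral subspaces}\label{sec:background}

Our one tool is the spectral theorem \cite[Section~VIII.3]{RS}, which carries over to real Hilbert spaces by complexification. Let $T$ be self-adjoint with domain $\Dom(T)$. Each $f\in\Dom(T)$ has a spectral measure $m_f$ on $\R$, of mass $\|f\|^2$, with
\[
  \langle f,Tf\rangle=\int x\,m_f(\dif x),\qquad \|Tf\|^2=\int x^2\,m_f(\dif x).
\]
Let $I$ be an open interval whose intersection with the spectrum $\sigma(T)$ is bounded. The \emph{spectral subspace} $\V$ of $T$ for $I$ is the range of the projection $\mathbf 1_I(T)$. It lies in $\Dom(T)$ and is invariant under $T$. The measure $m_f$ is carried by $I$ if $f\in\V$, and by $\R\setminus I$ if $f\perp\V$. If $\V$ is a line, then $\sigma(T)\cap I$ consists of one eigenvalue, whose eigenspace is $\V$. In particular, for $I=(-\delta,\delta)$,
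\begin{equation}\label{eq:spectral}
  \|Tf\|<\delta\|f\|\quad\text{if }0\ne f\in\V,
  \qquad
  \|Tf\|\ge\delta\|f\|\quad\text{if }f\in\V^\perp\cap\Dom(T).
\end{equation}

\subsection{Outline}

Section~\ref{sec:bdd} contains the proof of the main estimate, followed by an example showing that its constant cannot be lowered. Section~\ref{sec:trunc} deals with truncation.

\section{Bounded perturbations}\label{sec:bdd}

\subsection{Assumptions}

The setting is that of \cite[Section~2.1]{RW}. Let $\Hil$ be a real separable Hilbert space of dimension at least two, and let $L$ be a positive semi-definite self-adjoint operator in $\Hil$, possibly unbounded. Put $\lambda_0:=\inf\sigma(L)$ and $\lambda_1:=\inf(\sigma(L)\setminus\{\lambda_0\})$.

\begin{assumption}\label{ass:gap}
The gap $\nu:=\lambda_1-\lambda_0$ is positive, and the eigenspace of $\lambda_0$ is spanned by a unit vector $\varphi$.
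\end{assumption}

\begin{assumption}\label{ass:small}
The operator $H$ is bounded and self-adjoint, with $\|H\|<\nu/2$.
\end{assumption}

The perturbed operator $\widehat L:=L+H$ is then self-adjoint on $\Dom(L)$.

\subsection{Main estimate}

\begin{theorem}\label{thm:bdd}
Let Assumptions~\ref{ass:gap} and~\ref{ass:small} hold. Then $\inf\sigma(\widehat L)$ is a simple isolated eigenvalue. It has a unit eigenfunction $\widehat\varphi$ with $\langle\varphi,\widehat\varphi\rangle>0$, and
\begin{equation}\label{eq:main}
  \|\varphi-\widehat\varphi\|\le\frac{\|H\varphi\|}{\nu-\|H\|}.
\end{equation}
\end{theorem}

\begin{proof}
Put $T:=\widehat L-\lambda_0$ and $\delta:=\nu-\|H\|>\|H\|$. For $f\perp\varphi$ in $\Dom(L)$ the gap gives $\|(L-\lambda_0)f\|\ge\nu\|f\|$. Hence, by the triangle inequality,
\begin{equation}\label{eq:two}
  \|T\varphi\|=\|H\varphi\|<\delta,
  \qquad
  \|Tf\|\ge\delta\|f\|\quad\text{for } f\perp\varphi \text{ in } \Dom(L).
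\end{equation}
Let $\V$ be the spectral subspace of $T$ for $(-\delta,\delta)$. By \eqref{eq:spectral}, the first inequality shows that $\V\ne\{0\}$, and the second that $f\mapsto\langle f,\varphi\rangle$ is injective on $\V$. So $\V$ is a line, spanned by a vector $\psi=\varphi+w$ with $w\perp\varphi$, and $T\psi=s\psi$ with $|s|<\delta$. Since $T\ge-\|H\|>-\delta$, the simple isolated eigenvalue $s$ is the bottom of $\sigma(T)$. We take $\widehat\varphi:=\psi/r$, where $r:=\|\psi\|\ge1$.

Factoring a difference of squares gives
\begin{equation}\label{eq:squares}
  \|Tw\|^2-\|T\varphi\|^2=\langle T^2(w+\varphi),\,w-\varphi\rangle=s^2\bigl(\|w\|^2-1\bigr).
\end{equation}
Using first $\|Tw\|\ge\delta\|w\|$ and then $\|H\varphi\|<\delta$, we obtain
\[
  \|w\|^2\le\frac{\|H\varphi\|^2-s^2}{\delta^2-s^2}\le\frac{\|H\varphi\|^2}{\delta^2}.
\]
Finally, $\|w\|^2=\|r\widehat\varphi-\varphi\|^2=r\|\widehat\varphi-\varphi\|^2+(r-1)^2\ge\|\widehat\varphi-\varphi\|^2$.
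\end{proof}

Since $\nu-\|H\|\ge\max\{\nu-2\|H\|,\nu/2\}$, Theorem~\ref{thm:bdd} contains both \eqref{eq:RW} and the second bound of \cite{RW}, the latter with $2$ in place of $2\sqrt2$.

\begin{remark}
In our notation, the argument of \cite{RW} rests on the identity $\langle w,(T-s)w\rangle=-\langle w,H\varphi\rangle$. There a positive $s$ weakens the estimate, so one needs the bound $s\le\|H\|$. This is the origin of the second $\|H\|$ in the denominator of \eqref{eq:RW}. With \eqref{eq:squares}, a nonzero $s$ of either sign only helps.
\end{remark}

\begin{remark}
The inequality $L\ge\lambda_0$ served only to identify $s$ as the bottom of the spectrum. Thus the same proof gives \eqref{eq:main} for any simple eigenvalue $\lambda_0$ at distance $\nu$ from the rest of $\sigma(L)$. In that case $\widehat\varphi$ belongs to the only point of $\sigma(\widehat L)$ in $(\lambda_0-\delta,\lambda_0+\delta)$.
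\end{remark}

\subsection{Example: optimality of the constant}

Fix $0<\varepsilon<\nu/2$. On $\Hil=\R^2$ take $L=\operatorname{diag}(0,\nu)$ and $\varphi=(1,0)$. For small $\alpha>0$ let
\[
  Hf:=-\varepsilon\langle f,v\rangle v,\qquad v:=(\sin\alpha,\cos\alpha),
\]
so that $\|H\|=\varepsilon$ and $\|H\varphi\|=\varepsilon\sin\alpha$. Write $\widehat\varphi=(\cos\theta,\sin\theta)$ with $|\theta|<\pi/2$. By Theorem~\ref{thm:bdd}, $\theta\to0$ as $\alpha\to0$. The angle $\theta$ minimizes $\nu\sin^2\theta-\varepsilon\sin^2(\theta+\alpha)$, and differentiation gives
\[
  \tan2\theta=\frac{\varepsilon\sin2\alpha}{\nu-\varepsilon\cos2\alpha}.
\]
Therefore $\|\varphi-\widehat\varphi\|/\|H\varphi\|\to1/(\nu-\varepsilon)$ as $\alpha\to0$. So the factor multiplying $\|H\varphi\|$ in \eqref{eq:main} is the best possible for every value of $\nu$ and of $\|H\|\in(0,\nu/2)$.

\section{Unbounded perturbation: truncated killing}\label{sec:trunc}

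\subsection{Notation and assumptions}

We adopt the setting of \cite[Section~3.2]{RW}. Let $A\colon\Rd\to\R$ be smooth, put $\Gamma(\dif x):=\mathrm e^{2A(x)}\dif x$, and let $\Hil:=\mathcal L^2(\Rd,\Gamma)$. For a measurable, locally bounded killing rate $\kappa\ge0$, set
\begin{equation}\label{eq:generator}
  L^\kappa f:=-\tfrac12\Delta f-\nabla A\cdot\nabla f+\kappa f,
  \qquad
  \Dom(L^\kappa):=\{f\in\Hil: L^\kappa f\in\Hil\},
\end{equation}
with derivatives taken in the sense of distributions. This operator belongs to the diffusion $\dif X_t=\nabla A(X_t)\,\dif t+\dif W_t$ killed at rate $\kappa$. It is self-adjoint and positive semi-definite on the stated domain. This standard fact is part of the setting in \cite{RW}; see \cite{BMS} for a general treatment.

For a level $M\ge0$, let $\widehat L^M:=L^{\min\{\kappa,M\}}$ and $H_Mf:=-(\kappa-M)_+f$. Put $\lkap:=\inf\sigma(L^\kappa)$ and
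\[
  \widehat\lambda_1^M:=\sup_{\dim\W=1}\ \inf\bigl\{\langle f,\widehat L^Mf\rangle: f\in\W^\perp\cap\Dom(\widehat L^M),\ \|f\|=1\bigr\}.
\]

\begin{assumption}\label{ass:eigen}
The operator $L^\kappa$ has a unit eigenfunction $\varphi_0$ with eigenvalue $\lkap$, and $\kappa\varphi_0\in\Hil$.
\end{assumption}

\begin{assumption}\label{ass:sep}
We have $\widehat\lambda_1^M>\lkap+\delta$ for some $\delta>0$.
\end{assumption}

Both are among the hypotheses of the truncation theorem in \cite{RW}. That theorem also requires $M\ge\lkap$ and $\kappa(x)\to\infty$ as $|x|\to\infty$, which we do not use. Its conclusion is
\begin{equation}\label{eq:RWtrunc}
  \|\varphi_0-\widehat\varphi_0\|\le\sqrt{\frac{2}{1+\rho}}\;\frac{\|H_M\varphi_0\|}{\delta},
  \qquad \rho:=\langle\varphi_0,\widehat\varphi_0\rangle\in[0,1],
\end{equation}
where $\widehat\varphi_0$ is the lowest unit eigenfunction of $\widehat L^M$. We show that the square root, which is at least $1$, can be omitted.

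\subsection{Truncation estimate}

\begin{theorem}\label{thm:trunc}
Let Assumptions~\ref{ass:eigen} and~\ref{ass:sep} hold. Then $\inf\sigma(\widehat L^M)$ is a simple isolated eigenvalue. Its unit eigenfunction $\widehat\varphi_0$, with the sign chosen so that $\rho=\langle\varphi_0,\widehat\varphi_0\rangle\ge0$, satisfies
\[
  \|\varphi_0-\widehat\varphi_0\|\le\frac{\|H_M\varphi_0\|}{\delta}.
\]
\end{theorem}

\begin{proof}
Put $T:=\widehat L^M-\lkap$. As distributions, $T\varphi_0=H_M\varphi_0$, and the right-hand side is in $\Hil$ by Assumption~\ref{ass:eigen}. So $\varphi_0\in\Dom(T)$ by \eqref{eq:generator}, and $\langle\varphi_0,T\varphi_0\rangle\le0$. Hence the spectral subspace $\V$ of $T$ for $(-\infty,\delta)$ is not $\{0\}$. Its nonzero elements satisfy $\langle f,Tf\rangle<\delta\|f\|^2$, so Assumption~\ref{ass:sep} provides a line $\W$ with $\V\cap\W^\perp=\{0\}$. Thus $\V$ is a line, which proves the first assertion.

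Write $T\widehat\varphi_0=s\widehat\varphi_0$ and $\varphi_0=\rho\widehat\varphi_0+u$ with $u\perp\V$. Then $Tu\perp\V$ and $\|Tu\|\ge\delta\|u\|$, and
\begin{equation}\label{eq:eckart}
  0\ge\langle\varphi_0,T\varphi_0\rangle=\rho^2s+\langle u,Tu\rangle\ge\rho^2s+\delta(1-\rho^2).
\end{equation}
As $0\le\rho\le1$, this gives $\rho|s|\ge\rho^2|s|\ge\delta(1-\rho^2)\ge\delta(1-\rho)$. By Pythagoras' theorem, applied twice,
\begin{equation}\label{eq:pyth}
  \|H_M\varphi_0\|^2=\rho^2s^2+\|Tu\|^2\ge\delta^2\bigl((1-\rho)^2+\|u\|^2\bigr)=\delta^2\|\varphi_0-\widehat\varphi_0\|^2,
\end{equation}
which is the claimed bound.
\end{proof}

\begin{remark}
For \eqref{eq:RWtrunc} alone one can skip \eqref{eq:eckart} and drop the term $\rho^2s^2$ in \eqref{eq:pyth}. This leaves $\delta^2(1-\rho^2)\le\|H_M\varphi_0\|^2$, which is equivalent to \eqref{eq:RWtrunc} because $\|\varphi_0-\widehat\varphi_0\|^2=2(1-\rho)$. That shortcut is the familiar proof of the $\sin\theta$ theorem for a single vector. The last inequality in \eqref{eq:eckart} is Eckart's \cite{Eck}, and the improved bound could also be deduced from the $\tan\theta$ theorem of \cite{DK}.
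\end{remark}

\end{document}
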